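\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[1D fluids with friction in mass coordinates]{Global solutions for 1D compressible viscous fluids with friction: a short proof in mass coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pescatore recently proved two global well-posedness theorems for the periodic one-dimensional Navier-Stokes and Navier-Stokes-Korteweg equations with power-law coefficients and friction. We give a shorter, self-contained proof of both, for the same parameters and data. In mass coordinates the two systems can be treated together. The strong coercivity condition comes from one orthogonality relation, and the pointwise density bounds come from scalar inequalities for a maximum. Local existence, uniqueness and all higher-order bounds follow from a single linear parabolic estimate.
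\end{abstract}
\maketitle

\section{Introduction}
\noindent
On the torus $\T=\mathbb R/\mathbb Z$ we study the system
\begin{equation}\label{system}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x=(\mu u_x-p+\mathcal K)_x-\varepsilon\rho^\theta u+\rho f,
\end{cases}
\end{equation}
for the density $\rho$ and the velocity $u$ of a fluid subject to friction and to a force $f(x,t)$. The viscosity and the pressure are $\mu=c_\mu\rho^\alpha$ and $p=c_p\rho^\gamma$, and throughout
\[
c_\mu,c_p,\varepsilon>0,\qquad \alpha,\theta\ge0,\qquad \gamma\ge1 .
\]
The initial datum $(\rho_0,u_0)$ has positive density and, as in \cite{P}, total mass one. We put $m_0=\min\rho_0$ and $M_0=\max\rho_0$.

\subsection{Navier-Stokes equations}
This is the case $\mathcal K=0$, abbreviated NS. By \cite[Theorem 4.1]{P}, strong solutions are global under any one of the conditions
\begin{gather}
\alpha\le\max\{\tfrac12,\tfrac{2-\theta}{3}\};\tag{N1}\label{N1}\\
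\gamma\ge\alpha,\ \text{ and }\ \theta=1\ \text{ or }\ \theta\ge\max\{1,\alpha\}\ \text{ or }\ \bigl(\gamma>\alpha\text{ and }\theta\ge\tfrac{\gamma+1}2\bigr);\tag{N2}\label{N2}\\
\theta=1,\qquad f=f(t),\qquad \varepsilon\ge\varepsilon_0.\tag{N3}\label{N3}
\end{gather}
The threshold $\varepsilon_0$ depends on the data only through $m_0$, $M_0$ and $\|w_0\|_{L^\infty}$, where $w=\mu u_x-p$ is the active potential.

\subsection{Navier-Stokes-Korteweg equations}
In this case, abbreviated NSK, the capillarity is $\kappa=c_\kappa\rho^\beta$ with $c_\kappa>0$ and $\beta\in\mathbb R$, and
\[
\mathcal K=\rho\kappa\rho_{xx}+\tfrac12(\rho\kappa'-\kappa)\rho_x^2=\rho\sqrt{\rho\kappa}\,\bigl(\sqrt{\kappa/\rho}\,\rho_x\bigr)_x .
\]
By \cite[Theorem 4.3]{P}, strong solutions are global if the strong coercivity condition
\begin{equation}\tag{SCC}\label{SCC}
2\alpha-4\le\beta\le2\alpha-1
\end{equation}
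holds, together with either \eqref{N1} or
\begin{equation}\tag{K}\label{K}
\beta\le\max\{-2,-\alpha-\theta-1\}.
\end{equation}

\subsection{The simplified argument}
We reprove these two results as Theorems \ref{thm:NS} and \ref{thm:NSK}, including the bounds that are uniform in time. The proof in \cite{P} is Eulerian and takes the systems one at a time. Ours uses the mass coordinate and is shorter in three places.

\smallskip\noindent
\emph{Regularity.} In \cite{P} the local theory is imported. Each system then needs its own chain of nonlinear estimates, at order one, at order two and at higher orders. For NSK the chain also uses the second-order entropy dissipation and two mixed estimates. In mass coordinates both systems take the form $U_t=(BU_y)_y+g$, where $B$ depends only on the density and has a constant symmetrizer. One linear estimate (Lemma \ref{lem:linear}) replaces both chains and also supplies the local theory.

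\smallskip\noindent
\emph{Entropy.} The capillary dissipation is a weighted product of two second-order expressions. An orthogonal decomposition displays the two inequalities of \eqref{SCC} as its factors. Bernis' inequality and the separate logarithmic cases are no longer needed, and one Cauchy-Schwarz inequality covers \eqref{N1} and \eqref{K}.

\smallskip\noindent
\emph{Pointwise bounds.} Under \eqref{N2}, one differential inequality gives both the finite-time and the uniform bound, with no stopping time and no study of the sign of $w$. Under \eqref{N3}, the pressure and $-w$ solve a cooperative system, and one comparison gives both density bounds.

\smallskip\noindent
The paper \cite{P} also contains refinements that its two theorems do not use, such as the eventual sign of $w$. We do not reprove those.

\subsection*{State of the art}
The effective velocity in mass coordinates, and the passage from integral to pointwise bounds used in Proposition \ref{prop:density}, go back to Kanel' \cite{Ka}. The associated entropy is known as the BD entropy after Bresch and Desjardins \cite{BD}. Without friction, Mellet and Vasseur \cite{MV} obtained global strong solutions of NS for $\alpha<\frac12$, and Haspot \cite{H} treated $\frac12<\alpha\le1$ by bounding the effective velocity. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} introduced the maximum principle for $w$ and showed that only vacuum can end a smooth solution. The effective pressure is due to Burtea and Haspot \cite{BH}.

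For NSK, condition \eqref{SCC} is due to Germain and LeFloch \cite{GL}; see also \cite{ABS}. The integration by parts behind our orthogonality relation is the one that proves Bernis' inequality. Large strong solutions without friction were constructed in \cite{CCDZ}, in mass coordinates, and in \cite{P2}. The unknown $z$ below was used for inviscid fluids in \cite{BDD}, and the cross term in our symmetrizer is a compensating term of the kind found in \cite{SK}.

We take the following ideas from \cite{P}: the friction potential, the removal of a homogeneous force, the effective pressure with friction and its joint maximum with $1/\rho$, the finite measure of the set of low-density times, and exponential barriers for large damping. Everything we use from these sources is proved below.

\subsection*{Organization of the paper}
Section \ref{sec:apriori} contains the change of coordinates and the integral estimates. Section \ref{sec:pointwise} treats \eqref{N2} and \eqref{N3}. Section \ref{sec:global} proves the continuation criterion and the two theorems.

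\section{A priori estimates}\label{sec:apriori}

\subsection*{Notation and conventions}
Fix an integer $k\ge3$ and $f\in L^2_{\rm loc}([0,\infty);H^{k-1})$. Function spaces are taken over $\T$. We write $L^2H^j$ for $L^2(0,T;H^j)$ and set
\[
\X^j=C([0,T];H^j)\cap L^2H^{j+1}.
\]
A \emph{strong solution} on $[0,T]$ has $\rho>0$ and $u\in\X^k$, with $\rho\in C([0,T];H^k)$ for NS and $\rho\in\X^{k+1}$ for NSK. We use freely that, for $j\ge1$, multiplication by an element of $H^j$ is bounded on $H^i$ for $0\le i\le j$. We also use that smooth functions of $v>0$ are bounded in $H^j$ in terms of $\|v\|_{H^j}$ and $\min v$.

In Sections \ref{sec:apriori} and \ref{sec:pointwise} the solution is strong on every compact subinterval of $[0,T)$, with $T<\infty$. Unless stated otherwise, the constants $c,C>0$ depend only on $T$, $f$, the initial datum and the parameters.

\subsection{Mass coordinates}
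Define $y(x,t)$ by $y_x=\rho$, $y_t=-\rho u$, $y(0,0)=0$, and let $X(\cdot,t)$ be its inverse. As functions of $(y,t)\in\T\times[0,T)$, the specific volume $v=1/\rho$ and the velocity satisfy
\[
X_y=v,\qquad X_t=u,\qquad \int v=1 .
\]
Here and below, $\int$ means $\int_\T dy$. In particular, $v(\cdot,t)$ always takes the value $1$.

The operators $\partial_t+u\partial_x$ and $\partial_x$ become $\partial_t$ and $v^{-1}\partial_y$. By the chain rule, the change of variables preserves the classes of strong solutions in both directions, with $v$ in place of $\rho$. Likewise $F(y,t)=f(X(y,t),t)$ satisfies
\begin{equation}\label{force}
\|F\|_{H^i}\le C\|f\|_{H^i}\qquad(0\le i\le j,\ j\ge1),
\end{equation}
where $C$ depends only on $j$, $\|v\|_{H^j}$ and $\min v$. Set
\begin{gather*}
p=c_pv^{-\gamma},\qquad a=c_\mu v^{-\alpha-1},\qquad b=\varepsilon v^{1-\theta},\qquad q=\sqrt{c_\kappa}\,v^{-(\beta+5)/2},\\
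A=-\frac{p'(v)}{a}=\frac{\gamma c_p}{c_\mu}v^{\alpha-\gamma},\qquad \phi=\int_1^v a,\qquad z=qv_y,\qquad V=u-\phi_y,
\end{gather*}
with $q=z=0$ for NS. Then $\mu u_x=au_y$ and $\mathcal K=-qz_y$, so \eqref{system} becomes
\begin{equation}\label{L}
v_t=u_y,\qquad u_t=(au_y-qz_y-p)_y-bu+F .
\end{equation}
The first equation gives $z_t=(qu_y)_y$ and $\phi_{yt}=(au_y)_y$. Hence the effective velocity $V$ solves
\begin{equation}\label{V}
V_t=-(qz_y+p)_y-bu+F,\qquad\text{where}\quad p_y=-A\phi_y .
\end{equation}

\subsection{Energy and BD entropy}
Let $e(v)$ and $I(v)$ be defined by $e''=-p'$ and $I''=ab$, with value and first derivative zero at $v=1$. Both functions are nonnegative.

\begin{proposition}\label{prop:entropy}
For NS, and for NSK under \eqref{SCC},
\[
\sup_{t<T}\int\bigl(u^2+\phi_y^2+z^2+I\bigr)+\int_0^T\!\!\int A\phi_y^2\,dt\le C .
\]
If $f=0$, then $C$ does not depend on $T$.
\end{proposition}

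\begin{proof}
From $v_t=u_y$ and $z_t=(qu_y)_y$ we get
\[
\frac d{dt}\int\Bigl(\frac{z^2}2+e\Bigr)=-\int(qz_y+p)u_y,\qquad \frac d{dt}\int I=-\int bu\phi_y .
\]
Multiply the equation for $u$ by $u$, multiply \eqref{V} by $V=u-\phi_y$, integrate and add. For $\mathcal H=\int\bigl(\frac12u^2+\frac12V^2+z^2+2e+I\bigr)$ this gives
\[
\mathcal H'+\int\bigl(au_y^2+2bu^2+A\phi_y^2\bigr)+\int qz_y\phi_{yy}=\int F(u+V)\le2\|f\|_{L^\infty}\sqrt{\mathcal H}.
\]
It remains to show that $\int qz_y\phi_{yy}\ge0$ for NSK. Put
\[
r_1=\alpha+1,\qquad r_2=\frac{\beta+5}2,\qquad n=r_1+2r_2,\qquad m=\frac{n+1}3,\qquad W=\frac{v_y^2}v .
\]
Then $\phi_{yy}=a(v_{yy}-r_1W)$, $z_y=q(v_{yy}-r_2W)$ and $aq^2=c_\mu c_\kappa v^{-n}$. Since
\[
3v^{-n}W(v_{yy}-mW)=\bigl(v^{-n-1}v_y^3\bigr)_y,
\]
the functions $W$ and $v_{yy}-mW$ are orthogonal in $L^2(v^{-n}dy)$. Therefore
\[
\int qz_y\phi_{yy}=c_\mu c_\kappa\int v^{-n}\Bigl[(v_{yy}-mW)^2+(m-r_1)(m-r_2)W^2\Bigr].
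\]
Finally, $m-r_1=\frac13(\beta-2\alpha+4)$ and $m-r_2=\frac16(2\alpha-1-\beta)$ are nonnegative by \eqref{SCC}.
\end{proof}

\begin{proposition}\label{prop:density}
Under the hypotheses of Proposition \ref{prop:entropy}:
\begin{itemize}
\item[1)] $v\ge c$, and $c$ does not depend on $T$ if $f=0$;
\item[2)] $v\le C$ if \eqref{N1} holds or, for NSK, if \eqref{K} holds.
\end{itemize}
\end{proposition}

\begin{proof}
Since $v$ takes the value $1$, we have $|\phi|\le\|\phi_y\|_{L^2}\le C$. As $\phi(v)\to-\infty$ when $v\to0$, this proves 1).

Let $\nu=\max\{1,2-\alpha-\theta\}$. Then $\int v^\nu\le C$. For $\nu=1$ this is the identity $\int v=1$. For $\nu>1$ we have $I''=\varepsilon c_\mu v^{\nu-2}$, so $\int I$ is a positive multiple of $\int v^\nu-1$. Now for any $r\le1+\frac\nu2$,
\[
\log\max v\le\int_{\{v>1\}}\frac{|v_y|}v\le\Bigl(\int v^\nu\Bigr)^{1/2}\|v^{-r}v_y\|_{L^2}.
\]
The bound on $\phi_y$ controls the last norm for $r=\alpha+1$, and for NSK the bound on $z$ controls it for $r=\frac{\beta+5}2$. For these two values, the inequality $r\le1+\frac\nu2$ is precisely \eqref{N1} and \eqref{K}, respectively.
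\end{proof}

\section{Pointwise estimates for the Navier-Stokes equations}\label{sec:pointwise}
\noindent
For NS, equations \eqref{L} and \eqref{V} give
\begin{equation}\label{uV}
u_t-(au_y)_y=V_t=A(u-V)-bu+F .
\end{equation}
When $\theta=1$ and $f=f(t)$, we may and do assume $f=0$. Indeed, if $\omega'+\varepsilon\omega=f$ and $\omega(0)=0$, then $(v,u-\omega)$ solves \eqref{L} with $F=0$ and the same initial datum.

We use the following standard fact.

\begin{lemma}\label{lem:max}
Let $g_1,\dots,g_n\in W^{1,1}_{\rm loc}([0,T);C(\T))$ and $N(t)=\max_{i,y}g_i(y,t)$. Then $N$ is locally absolutely continuous. For almost every $t$, we have $N'(t)=\partial_tg_i(y,t)$ at every pair $(i,y)$ that attains the maximum.
\end{lemma}

\begin{proof}
The first claim follows from $|N(t)-N(t')|\le\max_i\|g_i(t)-g_i(t')\|_{L^\infty}$. For the second, take $t$ at which $N$ and all the $g_i$ are differentiable. The function $N-g_i(y,\cdot)$ is nonnegative and vanishes at $t$, so its derivative vanishes there.
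\end{proof}

Because $k\ge3$, the equations place $v,u,V,u_y,V_y$ in $W^{1,1}_{\rm loc}([0,T);H^1)$. Moreover $v,u,u_y\in H^3\subset C^2$ for almost every $t$. This justifies each use of the lemma below.

\subsection{Effective pressure}

\begin{proposition}\label{prop:pressure}
If \eqref{N2} holds, then $v\le C$. If moreover $\theta=1$ and $f=f(t)$, then $C$ does not depend on $T$.
\end{proposition}

\begin{proof}
We have $v\ge c$, $\gamma\ge\alpha$ and $\theta\ge1$, so $A$ and $b$ are bounded. At a maximum point of $\pm u$ we have $\pm(au_y)_y\le0$. Thus \eqref{uV} and Lemma \ref{lem:max} show that $N_0=\max_y\max\{\pm u,\pm V\}$ satisfies $N_0'\le CN_0+\|f\|_{L^\infty}$. Hence $u$ and $\phi_y=u-V$ are bounded.

Let $G(v)=\int_1^v(b-A)$, so that $|G|\le Cv$, and let $Y=V_y+G$ be the effective pressure. Differentiating \eqref{uV} in $y$ and using $v_t=u_y=\phi_{yy}+V_y$, we find
\begin{equation}\label{Y}
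v_t=\phi_{yy}+Y-G,\qquad Y_t=A(G-Y)+R,
\end{equation}
where
\[
R=A_y\phi_y-b_yu+F_y=\frac{v^\alpha}{c_\mu}\Bigl[(\theta-1)bu\phi_y-(\gamma-\alpha)A\phi_y^2\Bigr]+vf_x(X,t).
\]
The first term of the last expression is nonpositive if $\theta=1$, and it is always at most $Cv^{1+\alpha-\theta}$. If $\gamma>\alpha$, maximizing over $\phi_y$ also bounds it by $Cv^\alpha b^2u^2/A\le Cv^{2+\gamma-2\theta}$. Since $v\ge c$, each alternative in \eqref{N2} therefore gives
\[
R\le h(t)\,v,\qquad 0\le h\in L^1(0,T),
\]
with $h=0$ when $\theta=1$ and $f=0$.

Choose $K\ge2$ such that $G\le K$ on $[c,2]$, and put
\[
N(t)=\max\Bigl\{K,\ \max_yv,\ \max_yY\Bigr\},\qquad E=\Bigl\{t<T:\ \max_yv>2\Bigr\}.
\]
We claim that, for almost every $t$,
\begin{equation}\label{N}
N'\le(C\,\mathbf 1_E+h)N .
\end{equation}
If $N=K$, then $N'=0$ by Lemma \ref{lem:max}, so suppose $N>K$.
\begin{itemize}
\item If $v$ attains the value $N$, then $t\in E$. At that point $\phi$ is maximal, so $\phi_{yy}\le0$ and $v_t\le Y+|G|\le CN$.
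\item If $Y$ attains the value $N$, then at that point $A(G-Y)\le0$ for $t\notin E$, and $A(G-Y)\le CN$ for $t\in E$. Also $R\le hN$.
\end{itemize}
This proves \eqref{N}, and Gronwall's lemma bounds $v$ on $[0,T)$.

Now let $\theta=1$ and $f=0$. Then $h=0$. By Proposition \ref{prop:density}, the constants $c$, $K$ and the constant in \eqref{N} do not depend on $T$. For $t\in E$, the function $v$ takes all values in $[1,2]$, so
\[
0<\int_1^2\sqrt A\,a\,dv\le\int\sqrt A\,|\phi_y|\le\Bigl(\int A\phi_y^2\Bigr)^{1/2}.
\]
Proposition \ref{prop:entropy} then bounds $|E|$ independently of $T$, and \eqref{N} gives $N\le N(0)e^{C|E|}$.
\end{proof}

\subsection{Active potential with linear damping}
Let $p_-=c_pm_0^\gamma$ and $p_+=c_pM_0^\gamma$ be the extreme values of the initial pressure.

\begin{proposition}\label{prop:damping}
Let $\theta=1$ and $f=f(t)$. There is $\varepsilon_0>0$, depending only on $m_0$, $M_0$, $\|w_0\|_{L^\infty}$, $c_\mu$, $c_p$, $\alpha$ and $\gamma$, such that $\frac12p_-\le p\le2p_+$ on $\T\times[0,T)$ whenever $\varepsilon\ge\varepsilon_0$.
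\end{proposition}

\begin{proof}
Let $s=-w=p-au_y$. Then $u_t=-s_y-\varepsilon u$ and $v_t=u_y=(p-s)/a$. Differentiating $p$ and $s$ in time gives
\begin{equation}\label{ps}
p_t=A(s-p),\qquad s_t=as_{yy}-\Gamma(s-p),\qquad \Gamma=\varepsilon-A-\frac{(\alpha+1)(s-p)}{av}.
\end{equation}
Put $d_0=\|w_0\|_{L^\infty}+p_+$ and consider the rectangle
\[
\mathcal R=\bigl\{(p,s):\ \tfrac12p_-\le p\le2p_+,\ |s|\le2p_++d_0\bigr\}.
\]
Its interior contains the initial values. On $\mathcal R$ we have $0<A\le C_0$ and $\Gamma\ge\varepsilon-C_0$, where $C_0$ depends only on the quantities listed in the statement. Take $\varepsilon_0=8C_0d_0/p_-\ge8C_0$, so that $\Gamma\ge\varepsilon/2$ on $\mathcal R$ for $\varepsilon\ge\varepsilon_0$.

For each sign, set
\[
N_\pm(t)=\max_y\max\bigl\{\pm p,\ \pm s-d(t)\bigr\},\qquad d(t)=d_0e^{-\varepsilon t/2}.
\]
Then $N_\pm(0)=\pm p_\pm$. As long as $(p,s)$ takes its values in $\mathcal R$, we have $N_\pm'\le C_0d$ almost everywhere:
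\begin{itemize}
\item Where $\pm p$ attains the maximum, $\pm(s-p)\le d$, so $\pm p_t\le C_0d$.
\item Where $\pm s-d$ attains it, $\pm(s-p)\ge d$ and $\pm s_{yy}\le0$, so $(\pm s-d)_t\le-\Gamma d+\frac\varepsilon2d\le0$.
\end{itemize}
Integrating, $N_\pm\le\pm p_\pm+2C_0d_0/\varepsilon\le\pm p_\pm+\frac14p_-$. Hence $\frac34p_-\le p\le\frac54p_+$ and $|s|\le\frac54p_++d_0$. By continuity, $(p,s)$ never reaches the boundary of $\mathcal R$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{Local theory and continuation}
Set $U=u$ and $B=a$ for NS, and
\[
U=\begin{pmatrix}z\\u\end{pmatrix},\qquad B=\begin{pmatrix}0&q\\-q&a\end{pmatrix}\qquad\text{for NSK}.
\]
In both cases \eqref{L} gives
\begin{equation}\label{U}
U_t=(B(v)U_y)_y+g,
\end{equation}
where $g$ equals $-p_y-bu+F$ in the $u$-component and zero in the $z$-component. By \eqref{force}, for $1\le j\le k$,
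\begin{equation}\label{g}
\|g\|_{H^{j-1}}\le C\bigl(1+\|u\|_{H^{j-1}}+\|f\|_{H^{j-1}}\bigr),
\end{equation}
with $C$ controlled by $\|v\|_{H^j}$ and $\min v$. We first regard $v$ and $g$ as given.

\begin{lemma}\label{lem:linear}
Let $j\ge0$ and $j'=\max\{j,1\}$. Let $v\in C([0,T];H^{j'})$ be positive, with $\|v\|_{H^{j'}}+\|1/v\|_{L^\infty}\le\Lambda$. For any $U(0)\in H^j$ and $g\in L^2H^{j-1}$, the linear equation \eqref{U} has a unique solution in $\X^j$, and
\[
\|U\|_{\X^j}\le C\bigl(\|U(0)\|_{H^j}+\|g\|_{L^2H^{j-1}}\bigr).
\]
Here $C$ depends only on $j$, $\Lambda$, the parameters and an upper bound for $T$.
\end{lemma}

\begin{proof}
There is a constant, symmetric, positive definite $S$ with $S\xi\cdot B\xi\ge c|\xi|^2$. For NS take $S=1$. For NSK take $S=\bigl(\begin{smallmatrix}1&-\delta\\-\delta&1\end{smallmatrix}\bigr)$, for which
\[
S\xi\cdot B\xi=\delta q\,\xi_1^2-\delta a\,\xi_1\xi_2+(a-\delta q)\xi_2^2 .
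\]
Since $a$ and $q$ are bounded above and away from zero, a small $\delta=\delta(\Lambda)>0$ works.

For $0\le i\le j$, apply $\partial_y^i$ to \eqref{U} and test with $S\partial_y^iU$. The commutator $\partial_y^i(BU_y)-B\partial_y^{i+1}U$ is a combination of terms $\partial_y^lB\,\partial_y^{i+1-l}U$ with $1\le l\le i$. For any $\eta>0$, the $L^2$ norm of each of them is at most
\[
C\|B\|_{H^j}\|U\|_{W^{j,\infty}}\le\eta\|U\|_{H^{j+1}}+C_\eta\|U\|_{H^j}.
\]
Taking $\eta$ small and summing over $i$, we obtain
\[
\frac d{dt}\sum_{i=0}^j\int S\partial_y^iU\cdot\partial_y^iU+c\|U\|_{H^{j+1}}^2\le C\|U\|_{H^j}^2+C\|g\|_{H^{j-1}}^2 .
\]
Gronwall's lemma gives the estimate and uniqueness. The Fourier-Galerkin approximations obey the same estimate, which gives existence. Time continuity in $H^j$ follows from $U\in L^2H^{j+1}$ and $U_t\in L^2H^{j-1}$.
\end{proof}

\begin{proposition}\label{prop:continuation}
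Let $u_0\in H^k$ and $\rho_0>0$, with $\rho_0\in H^k$ for NS and $\rho_0\in H^{k+1}$ for NSK. There is a unique maximal strong solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\|v\|_{H^1}+\|1/v\|_{L^\infty}+\|u\|_{L^2}$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
\emph{Local solution.} Suppose that
\[
\|v_0\|_{H^k}+\|1/v_0\|_{L^\infty}+\|U_0\|_{H^k}+\|f\|_{L^2(0,1;H^{k-1})}\le\Lambda .
\]
We construct the solution on $[0,\tau]$, with $\tau\le1$ depending only on $\Lambda$ and the parameters. Let $\mathcal B$ be the closed ball of radius $L$ in $L^\infty H^k\cap L^2H^{k+1}$. It is complete for the norm of $\X^0$. Given $\bar U\in\mathcal B$ with $u$-component $\bar u$, put $X=X_0+\int_0^t\bar u$ and $v=X_y$, and form $g$ from $X,v,\bar u$. Let $\Phi\bar U$ be the solution of \eqref{U} with datum $U_0$.

We have $\|v-v_0\|_{H^k}\le L\sqrt\tau$ and $\|\bar u\|_{L^2H^{k-1}}\le L\sqrt\tau$. If $L\sqrt\tau$ is small in terms of $\Lambda$, then \eqref{g} and Lemma \ref{lem:linear} give $\|\Phi\bar U\|_{\X^k}\le C(\Lambda)$. So $\Phi$ maps $\mathcal B$ to itself when $L\ge C(\Lambda)$ and $\tau$ is small.

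If $\|\bar U_1-\bar U_2\|_{\X^0}=\sigma$, then $\|X_1-X_2\|_{L^\infty H^1}$ and $\|\bar u_1-\bar u_2\|_{L^2L^2}$ are at most $\sqrt\tau\,\sigma$. The difference $\Phi\bar U_1-\Phi\bar U_2$ solves \eqref{U} with matrix $B(v_1)$, zero datum and source
\[
\bigl((B(v_1)-B(v_2))\,\partial_y\Phi\bar U_2\bigr)_y+g_1-g_2 .
\]
Since $\partial_y\Phi\bar U_2$, $\bar u_2$ and $f_x$ are bounded in $L^2L^\infty$, this source has norm at most $C(L,\Lambda)\sqrt\tau\,\sigma$ in $L^2H^{-1}$. By Lemma \ref{lem:linear} with $j=0$, the map $\Phi$ is a contraction for small $\tau$.

The fixed point is a strong solution. Indeed, for NSK the functions $z$ and $qv_y$ have the same initial value and the same time derivative. So $v_y=z/q$, which also gives $v\in\X^{k+1}$. Conversely, any strong solution is a fixed point in $\mathcal B$ for large $L$ and small $\tau$. This proves uniqueness.

\smallskip
\emph{Continuation.} Suppose that $T^*<\infty$ and that the quantity in the statement is bounded. Below, all bounds are uniform up to $T^*$. Assume, for some $1\le j\le k$, that $v$ is bounded in $H^j$ and $u$ in $H^{j-1}$. This holds for $j=1$. By \eqref{g} and Lemma \ref{lem:linear}, $U$ is bounded in $\X^j$. If $j<k$, it follows that $v$ is bounded in $H^{j+1}$:
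\begin{itemize}
\item For NSK, use $v_y=z/q$.
\item For NS, read \eqref{uV} as the linear ordinary differential equation $V_t+AV=(A-b)u+F$ in the algebra $H^j$. Here $A$ is bounded in $H^j$, and the right side is bounded in $L^2H^j$ by \eqref{force}. So $V$ is bounded in $H^j$, and so is $v_y=(u-V)/a$.
\end{itemize}
By induction, $v$ and $U$ are bounded in $H^k$. The local construction can then be restarted at any time before $T^*$ with the same $\tau$, which contradicts maximality.
\end{proof}

\subsection{Navier-Stokes equations}

\begin{theorem}[{\cite[Theorem 4.1]{P}}]\label{thm:NS}
Let $\alpha,\theta\ge0$, $\gamma\ge1$, $\varepsilon>0$, and let $k\ge3$ be an integer. Take $\rho_0,u_0\in H^k$ with $\min\rho_0>0$, and $f\in L^2_{\rm loc}([0,\infty);H^{k-1})$. Assume \eqref{N1}, \eqref{N2} or \eqref{N3}, with $\varepsilon_0$ from Proposition \ref{prop:damping}. Then NS has a unique global strong solution. For each $T>0$,
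\[
\rho\in C([0,T];H^k),\qquad u\in C([0,T];H^k)\cap L^2(0,T;H^{k+1}),
\]
and $0<c_T\le\rho\le C_T$ on $\T\times[0,T]$. If $\theta=1$, $f=f(t)$, and either $\gamma\ge\alpha$ or $\varepsilon\ge\varepsilon_0$, then $c_T$ and $C_T$ can be taken independent of $T$.
\end{theorem}

\begin{proof}
Let $T\le T^*$ be finite. Proposition \ref{prop:density} gives $v\ge c$ on $[0,T)$. The bound $v\le C$ comes from Proposition \ref{prop:density}, \ref{prop:pressure} or \ref{prop:damping}, according to whether \eqref{N1}, \eqref{N2} or \eqref{N3} holds. Proposition \ref{prop:entropy} then bounds $u$ and $v_y=\phi_y/a$ in $L^2$. Hence $T^*=\infty$ by Proposition \ref{prop:continuation}.

If $\theta=1$ and $f=f(t)$, we may take $f=0$ as in Section \ref{sec:pointwise}. The lower bound on $v$ is then independent of $T$. So is the upper bound, by Proposition \ref{prop:pressure} when $\gamma\ge\alpha$ and by Proposition \ref{prop:damping} when $\varepsilon\ge\varepsilon_0$.
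\end{proof}

\subsection{Navier-Stokes-Korteweg equations}

\begin{theorem}[{\cite[Theorem 4.3]{P}}]\label{thm:NSK}
Let $\alpha,\theta\ge0$, $\beta\in\mathbb R$, $\gamma\ge1$, $\varepsilon>0$, and let $k\ge3$ be an integer. Take $(\rho_0,u_0)\in H^{k+1}\times H^k$ with $\min\rho_0>0$, and $f\in L^2_{\rm loc}([0,\infty);H^{k-1})$. Assume \eqref{SCC} and one of \eqref{N1}, \eqref{K}. Then NSK has a unique global strong solution. For each $T>0$,
\[
\rho\in C([0,T];H^{k+1})\cap L^2(0,T;H^{k+2}),\qquad u\in C([0,T];H^k)\cap L^2(0,T;H^{k+1}),
\]
and $0<c_T\le\rho\le C_T$ on $\T\times[0,T]$.
\end{theorem}

\begin{proof}
For finite $T\le T^*$, Proposition \ref{prop:density} gives $c\le v\le C$ on $[0,T)$. Proposition \ref{prop:entropy} then bounds $u$ and $v_y$ in $L^2$. Hence $T^*=\infty$ by Proposition \ref{prop:continuation}.
\end{proof}

\end{document}
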